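\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\oW}{\overline{W}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Complete families of $k$-differentials]{Strata of $k$-differentials of genus two\\ contain no complete curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete subvariety of a projectivised stratum of complex $k$-differentials is finite over the moduli space of curves. In particular, no stratum of genus two contains a complete curve.
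\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
A $k$-differential on a smooth projective curve is a non-zero meromorphic section of the $k$-th power of the canonical bundle. Up to scaling, it is determined by its divisor. Given $g\geq2$, $k\geq1$, and integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$, the \emph{projectivised stratum} is therefore the closed subvariety
\[
\Pcal^k_g(\mu)=\Big\{(C,p_1,\ldots,p_n)\ \Big|\ \omega_C^{\otimes k}\simeq\OO_C\big(\textstyle\sum m_ip_i\big)\Big\}\subseteq\Mcal_{g,n}.
\]
Can it contain a complete curve? We work over $\CC$, where the following is known.
\begin{itemize}[leftmargin=0.5cm]
 \item Before projectivising, the strata of abelian differentials contain no complete curves. This is due to Gendron \cite{Gendron}; see \cite{ChenComplete} for an algebraic proof.
 \item If some $m_i\leq-k$, so that the associated flat surfaces have infinite area, Chen has shown that $\Pcal^k_g(\mu)$ is affine \cite{ChenAffine}.
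 \item For finite area the question is open, already for $k=1$ \cite[\S 6.2]{ChenYu}. Set
 \[\kappa_\mu=\sum_{i=1}^n\frac{m_i(m_i+2k)}{k(m_i+k)}.\]
 For $k=1$, Mullane has recently excluded complete curves when $\kappa_\mu\leq12$, which covers $g\leq5$ \cite{Mullane}.
\end{itemize}

For general $k$, the standard tool is the proportionality of the tautological divisor classes on a stratum \cite{ChenTaut}. It excludes complete curves if $\kappa_\mu<0$. If $\kappa_\mu>0$, it forces the underlying curve to vary, which is impossible in genus two because $\Mcal_2$ is affine. If $\kappa_\mu=0$, it only says that the underlying curve is fixed. Such signatures exist for every $k\geq2$ in every genus, and they are delicate for two reasons.
\begin{itemize}[leftmargin=0.5cm]
 \item Distinct points can move in complete families on a fixed curve. In fact, every fibre of $\Mcal_{g,n}\to\Mcal_g$ is covered by complete curves \cite{Conf}.
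 \item Intersection numbers need not see any obstruction. In \S\ref{sec:numerical} we exhibit effective $1$-cycles, on a natural compactification of a fibre of $\Pcal^k_g(\mu)\to\Mcal_g$, which have degree zero on every boundary divisor.
\end{itemize}

We find an obstruction in the first infinitesimal neighbourhood of a single zero of the differential, and obtain the following:
\begin{theorem*}
Let $g\geq2$ and $k\geq1$, and let $\mu$ be any signature. Every complete subvariety of $\Pcal^k_g(\mu)$ is finite over $\Mcal_g$. Consequently, $\Pcal^k_g(\mu)$ contains no complete curve if:
\begin{enumerate}[label=(\roman*)]
 \item $g=2$; or
 \item all $m_i>-k$, and $\kappa_\mu\leq0$.
\end{enumerate}
\end{theorem*}

What is new here is the case $\kappa_\mu=0$. The table lists some of the strata in question. Its first three rows are all the quadratic ones in genus two, up to adding marked points of order zero.
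\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
$g$ & $k$ & $\mu$\\
\hline\hline
$2$ & $2$ & $(2^4,(-1)^4)$\\ \hline
$2$ & $2$ & $(4,1^4,(-1)^4)$\\ \hline
$2$ & $2$ & $(1^9,(-1)^5)$\\ \hline
$\geq2$ & $\geq2$ & $\big(1^{(g-1)(k+1)(2k-1)},(-1)^{(g-1)(k-1)(2k+1)}\big)$\\ \hline
\end{tabular}
\end{center}

Since the obstruction is local around a zero, it also applies to families that do vary in moduli, as long as they cover a fixed curve with constant ramification index along that zero (Theorem \ref{thm:cover}). In particular, the eigenforms of Kodaira's branched covers never yield a complete curve in a stratum of abelian differentials, in any genus (Corollary \ref{cor:eigen}). We do not settle the general question for $g\geq3$ and $\kappa_\mu>0$.

Section \ref{sec:context} collects the numerical facts and explains their limits. The Theorem is proved in Section \ref{sec:proof}.

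\section{Geometric context}\label{sec:context}

\subsection{Tautological degrees}\label{sec:degrees}
A \emph{complete family of type $\mu$} consists of a smooth, connected, projective curve $B$, a smooth projective family $\pi\colon X\to B$ of curves of genus $g$, pairwise disjoint sections $S_1,\ldots,S_n\subset X$, and a line bundle $L$ on $B$ such that
\begin{equation}\label{eq:family}
\omega_\pi^{\otimes k}\simeq\pi^*L\otimes\OO_X\big(\textstyle\sum m_iS_i\big).
\end{equation}
The family is \emph{constant} if the induced map $B\to\Mcal_{g,n}$ is. Any complete curve in $\Pcal^k_g(\mu)$ is the image of a non-constant complete family. Indeed, after adding a level structure and normalising, it carries a family of pointed curves; a line bundle that is trivial on all fibres then comes from $B$.

Write $K$ for the class of $\omega_\pi$, $F$ for that of a fibre, and
\[S=\textstyle\sum S_i,\qquad\eta=\deg L,\qquad\psi_i=K\cdot S_i=-S_i^2.\]
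The next lemma is well known, cf.\ \cite{ChenTaut} and \cite[\S2]{Mullane}.

\begin{lem}\label{lem:degrees}
A complete family of type $\mu$ has the following properties.
\begin{enumerate}
 \item $(m_i+k)\psi_i=\eta$ for every $i$.
 \item If the family is not constant, then $\eta>0$.
 \item If all $m_i>-k$, then $kK^2=\kappa_\mu\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Intersecting $kK\equiv\eta F+\sum m_jS_j$ with $S_i$ gives (1). Intersecting it with $K$ gives
\[kK^2=(2g-2)\eta+\sum m_i\psi_i=\eta\sum\Big(\frac{m_i}{k}+\frac{m_i}{m_i+k}\Big),\]
which is (3). Finally, $(K+S)\cdot S_i=0$ for all $i$, so that
\[k(K+S)^2=(2g-2+n)\eta.\]
The number $(K+S)^2$ is the degree on $B$ of the class $\kappa_1$, which is ample on $\overline{\Mcal}_{g,n}$ \cite{Cornalba}. This gives (2).
\end{proof}

The ampleness of $\kappa_1$ on $\overline{\Mcal}_g$ shows in the same way that $K^2>0$ whenever $B\to\Mcal_g$ is not constant.

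\begin{rem}
Let $g=k=2$, and suppose that there are $p$ poles, all simple. The zeroes have total order $p+4$. Eliminating $p$, the equation $\kappa_\mu=0$ becomes
\[\sum_{m_i>0}\frac{m_i(m_i+1)}{m_i+2}=6.\]
For $m_i=1,\ldots,6$ the summands are $\frac23,\frac32,\frac{12}5,\frac{10}3,\frac{30}7,\frac{21}4$, and the later ones exceed $6$. The only solutions are $9\cdot\frac23$, $4\cdot\frac32$, and $\frac{10}3+4\cdot\frac23$, as claimed in the table.
\end{rem}

\subsection{Complete families of curves}

\subsubsection{Diaz} A complete subvariety of $\Mcal_g$ has dimension at most $g-2$ \cite{Diaz}. We only need the case $g=2$, which also follows from the affineness of $\Mcal_2$.

\subsubsection{Kodaira}\label{sec:Kodaira} The classical explicit complete curves in $\Mcal_g$ are obtained in two steps \cite{Kodaira,GDH}. One first finds non-constant maps $f_1,\ldots,f_r\colon B\to C$ to a fixed curve whose graphs are pairwise disjoint. One then takes a Galois cover of $B\times C$ branched along the graphs. The Hodge bundle of a cyclic cover splits into eigenbundles, and these are a natural place to look for a complete family of abelian differentials whose zeroes never collide.

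\subsubsection{Keel}\label{sec:Keel} Let $\Delta$ be the diagonal of $C\times C$, where $C$ has genus at least two. Keel \cite[\S3]{Keel} proved that $\mathrm{pr}_1^*\omega_C(\Delta)$ is not semiample in characteristic zero. The reason is that this line bundle, although trivial on $\Delta$, is not torsion on its first-order neighbourhood. Lemma \ref{lem:key} below extends this observation to graphs of arbitrary morphisms and to arbitrary line bundles on the two factors.

\subsection{A numerically complete cycle}\label{sec:numerical}
This subsection is not needed for the proof of the Theorem. Fix a curve $C$ of genus $g\geq2$, an integer $k\geq2$, and
\[a=(g-1)(k+1)(2k-1),\qquad b=(g-1)(k-1)(2k+1).\]
Then $\mu=(1^a,(-1)^b)$ is a signature with $\kappa_\mu=0$. Let $C_d$ denote the $d$-th symmetric product, and set
\[\oW=\{(D_+,D_-)\in C_a\times C_b\mid \OO_C(D_+-D_-)\simeq\omega_C^{\otimes k}\}.\]
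Since $a>b\geq2g$, this is the fibre product of two projective bundles over $\Pic^b(C)$. Let $\Delta_\pm$ be the pullbacks of the discriminant divisors of $C_a$ and $C_b$. Let $\Delta_0$ be the resultant divisor, where $D_+$ and $D_-$ share a point. All three have irreducible support: for $\Delta_0$, note that it is the image of $C\times\oW'$, where $\oW'$ is defined like $\oW$ with $(a-1,b-1)$ in place of $(a,b)$. Their complement is the fibre of $\Pcal^k_g(\mu)$ over $C$, up to labelling the points and to automorphisms of $C$.

\begin{prop}
There is a non-zero effective $1$-cycle $Z$ on $\oW$ such that
\[Z\cdot\Delta_+=Z\cdot\Delta_-=Z\cdot\Delta_0=0.\]
In particular, the boundary of $\oW$ supports no ample divisor.
\end{prop}
\begin{proof}
The discriminant of $C_d$ has class $2((d+g-1)x-\theta)$, where $x$ is the class of $p+C_{d-1}$ and $\theta$ is the pullback of the theta divisor \cite[Chapter VIII, \S5]{ACGH}. Let $x_\pm$ and $\theta$ denote the induced classes on $\oW$. The sum map $\oW\to C_{a+b}$ pulls back $x$ to $x_++x_-$, the class $\theta$ to $4\theta$, and the discriminant to $\Delta_++\Delta_-+2\Delta_0$. Hence
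\begin{align*}
\Delta_+&\equiv2\big((a+g-1)x_+-\theta\big),\\
\Delta_-&\equiv2\big((b+g-1)x_--\theta\big),\\
\Delta_0&\equiv bx_++ax_--2\theta\equiv\tfrac{k-1}{2k}\Delta_++\tfrac{k+1}{2k}\Delta_-.
\end{align*}
Fix $J\in|\omega_C^{\otimes k}|$, and let $Z_0$ be the curve $p\mapsto(J+bp,bp)$. We have $Z_0\cdot x_\pm=b$ and $Z_0\cdot\theta=gb^2$, so that
\begin{align*}
Z_0\cdot\Delta_+&=2b(g-1)(2k+1)\big(k-g(k-1)\big)\leq0,\\
Z_0\cdot\Delta_-&=2b(g-1)(1-b)<0.
\end{align*}
Let $\ell_\pm$ be a line along which $D_\pm$ moves in a pencil and $D_\mp$ is fixed. Then $\ell_\pm\cdot\Delta_\pm>0$ and $\ell_\pm\cdot\Delta_\mp=0$. A positive multiple of $Z_0$ plus a suitable non-negative combination of $\ell_+$ and $\ell_-$ has degree zero on $\Delta_+$ and $\Delta_-$, and therefore on $\Delta_0$.
\end{proof}

\section{The first-order obstruction}\label{sec:proof}

\subsection{The neighbourhood of a graph}
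Neighbourhoods are taken in the analytic topology.

\begin{lem}\label{lem:key}
Let $f\colon B\to C$ be a non-constant morphism of smooth, connected, projective curves. Let $h$ be the genus of $C$, and $\Gamma\subset B\times C$ the graph of $f$. Let $N$ and $M$ be line bundles on $B$ and $C$. Suppose that, on some neighbourhood of $\Gamma$, the bundle $N\boxtimes M$ has a meromorphic section $s$ with divisor $m\Gamma$, where $m\in\mathbb Z$. Then
\[\deg M+m(h-1)=0.\]
\end{lem}
\begin{proof}
We construct a holomorphic connection on $f^*(M^{\otimes2}\otimes\omega_C^{\otimes m})$ from the subleading coefficient of $s$.

Let $x$ be a coordinate and $e$ a frame of $M$ on an open set $V\subset C$, and put $\xi=x\circ f$. If $\nu$ is a local frame of $N$, then near $\Gamma$ we can write
\[s=(x-\xi)^m\,u\cdot\nu\otimes e,\]
with $u$ holomorphic and nowhere zero. Define
\[\rho=\left.\frac{\partial_xu}{u}\right|_\Gamma\de\xi,\]
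where $\partial_x$ is the derivative in the direction of $C$. Changing $\nu$ multiplies $u$ by a function on $B$, which leaves $\rho$ unchanged. So $\rho$ is a holomorphic $1$-form on $f^{-1}(V)$, depending only on $(x,e)$.

Let $(\tilde x,\tilde e)$ be another choice, with $\tilde x=\phi(x)$ and $e=\gamma(x)\tilde e$. Then
\[\tilde x-\tilde\xi=(x-\xi)\,w,\qquad w=\phi'(\xi)+\tfrac12\phi''(\xi)(x-\xi)+O\big((x-\xi)^2\big),\]
and $\tilde u=u\gamma w^{-m}$. By the chain rule, $(\partial_{\tilde x}v)|_\Gamma\,\de\tilde\xi=(\partial_xv)|_\Gamma\,\de\xi$ for every function $v$. Therefore
\[\tilde\rho-\rho=\Big(\frac{\gamma'(\xi)}{\gamma(\xi)}-\frac m2\,\frac{\phi''(\xi)}{\phi'(\xi)}\Big)\de\xi=\frac12\,f^*\de\log\big(\gamma^2(\phi')^{-m}\big).\]

Now choose a non-zero meromorphic section of $M^{\otimes2}\otimes\omega_C^{\otimes m}$, and write it locally as $T\,e^2(\de x)^m=\tilde T\,\tilde e^2(\de\tilde x)^m$. We have $\tilde T=T\gamma^2(\phi')^{-m}$, whence
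\[f^*\de\log\tilde T-2\tilde\rho=f^*\de\log T-2\rho.\]
These expressions glue to a meromorphic $1$-form on $B$. As $\rho$ is holomorphic, its residues add up to
\[\deg f\cdot\deg\big(M^{\otimes2}\otimes\omega_C^{\otimes m}\big)=2\deg f\cdot\big(\deg M+m(h-1)\big).\]
This number vanishes by the residue theorem.
\end{proof}

\begin{rem}
The hypothesis can be met. If $\vartheta$ is a theta characteristic without sections, the Szeg\H o kernel is a section of $\vartheta\boxtimes\vartheta$ whose divisor is $-\Delta$ near the diagonal. Here $\deg M=h-1$ and $m=-1$.
\end{rem}

\subsection{Covers of a fixed curve}

\begin{thm}\label{thm:cover}
Let $(X\to B;S_1,\ldots,S_n)$ be a complete family of type $\mu$. Let $q\colon X\to B\times C$ be a finite morphism over $B$, where $C$ is a smooth, connected, projective curve. Suppose that, for some $i$ with $m_i>-k$, the ramification index of $q_t\colon X_t\to C$ at the point $S_i\cap X_t$ does not depend on $t\in B$. Then the family is constant.
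\end{thm}
\begin{proof}
Let $r\geq1$ be the ramification index, and $h$ the genus of $C$. The image $\Gamma=q(S_i)$ is the graph of a morphism $f\colon B\to C$.

Let $R$ be the zero divisor of the natural map $q^*\mathrm{pr}_C^*\,\omega_C\to\omega_\pi$. The effective divisors $q^*\Gamma$ and $R$ contain no fibre of $\pi$. Their restrictions to \emph{every} fibre $X_t$ have multiplicities $r$ and $r-1$, respectively, at $S_i\cap X_t$. Hence
\[q^*\Gamma=rS_i+D,\qquad R=(r-1)S_i+R',\]
with $D$ and $R'$ effective and disjoint from $S_i$. The projection formula gives
\begin{equation}\label{eq:psi}
r\psi_i=-S_i\cdot q^*\Gamma=-\Gamma^2=(2h-2)\deg f.
\end{equation}

Choose disjoint open sets $O'\supset S_i$ and $O''\supset D$, such that $O'$ misses $R'$ and all the $S_j$ with $j\neq i$. Since $q$ is proper, $\Gamma$ has a connected neighbourhood $U$ with $q^{-1}(U)\subset O'\cup O''$. Set $U'=q^{-1}(U)\cap O'$. Then $U'\to U$ is a finite map of complex surfaces without singularities, hence flat. Looking over a point of $\Gamma$, we see that its degree is $r$.

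On $U'$ we have $\omega_\pi\simeq q^*\mathrm{pr}_C^*\,\omega_C\otimes\OO((r-1)S_i)$. So \eqref{eq:family} provides a meromorphic section of $q^*(L^{-1}\boxtimes\omega_C^{\otimes k})$ on $U'$ with divisor $mS_i$, where
\[m=m_i-k(r-1).\]
Its norm is a meromorphic section of $L^{-r}\boxtimes\omega_C^{\otimes kr}$ on $U$, with divisor $q_*(mS_i)=m\Gamma$. By Lemma \ref{lem:key}, either $f$ is constant, or
\[0=kr(2h-2)+m(h-1)=(h-1)\big(m_i+k(r+1)\big).\]
The last factor is positive, so in both cases $(h-1)\deg f=0$. Then $\psi_i=0$ by \eqref{eq:psi}. By Lemma \ref{lem:degrees} we conclude that $\eta=0$, and that the family is constant.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $Y\subseteq\Pcal^k_g(\mu)$ be a complete subvariety. The map $Y\to\Mcal_g$ is proper, so it is finite unless it contracts a complete curve. Such a curve would give a non-constant complete family of type $\mu$ whose fibres are all isomorphic to one curve $C$. Since $g\geq2$, the scheme $\operatorname{Isom}_B(X,B\times C)$ is finite and \'etale over $B$. After base change to one of its components, we have an isomorphism $q\colon X\to B\times C$. Some $m_i$ is positive, because $\sum m_i>0$. Theorem \ref{thm:cover} applies with $r=1$ and gives a contradiction.

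It follows that every non-constant complete family of type $\mu$ has a non-constant map to $\Mcal_g$. This is impossible for $g=2$, which proves (i). It also implies $K^2>0$. If all $m_i>-k$, Lemma \ref{lem:degrees} then gives $\kappa_\mu=kK^2/\eta>0$, which proves (ii).
\end{proof}

\subsection{Eigenforms}
We return to the construction of \S\ref{sec:Kodaira}. Note that a group of automorphisms preserves the line spanned by a differential if and only if it preserves its divisor.

\begin{cor}\label{cor:eigen}
Let a finite group $G$ act on a complete family of type $\mu$, trivially on the base, faithfully on the fibres, and preserving $\sum m_iS_i$. If the quotients $X_t/G$ are all isomorphic, then the family is constant. This holds in particular whenever the quotients have genus at most two.
\end{cor}
\begin{proof}
Near a point of $X$, the stabiliser acts in suitable coordinates by $(t,y)\mapsto(t,\zeta y)$, with $\zeta$ a root of unity. So $X/G\to B$ is a smooth family of curves, say of genus $h$, and the branch locus of $X\to X/G$ is \'etale over $B$. If $h\leq2$, its fibres are all isomorphic, since the coarse moduli space is affine.

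The family $X/G$ becomes a product $B\times C$ after a finite base change. For $h\geq2$ this follows as above. For $h=1$ the same argument works, using the image of $S_1$ as an origin. For $h=0$ there are at least three branch points on each fibre, and they become disjoint sections of a $\PP^1$-bundle.

Choose $i$ with $m_i>0$. If $\sigma\in G$ fixes a point of $S_i$, then $\sigma(S_i)$ is one of the $S_j$, and it meets $S_i$. Hence $\sigma(S_i)=S_i$, and $\sigma$ fixes $S_i$ pointwise. The stabiliser is therefore constant along $S_i$, and so is the ramification index of $X\to B\times C$. We conclude by Theorem \ref{thm:cover}.
\end{proof}

\subsection{Disjoint graphs}
When the underlying curve is fixed there is a second argument, which shows what is wrong with the cycle of \S\ref{sec:numerical}. It is the case without coincidences of the classical holomorphic Lefschetz formula for correspondences; we include the short proof.

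Let $\alpha_1,\ldots,\alpha_g$ be a basis of $H^0(C,\omega_C)$ that is orthonormal for $\sqrt{-1}\int_C\alpha\wedge\bar\beta$. For morphisms $f_1,f_2\colon B\to C$ set
\[\langle f_1,f_2\rangle=\sqrt{-1}\sum_{l=1}^g\int_Bf_1^*\alpha_l\wedge f_2^*\bar\alpha_l.\]
This is a Hermitian product of the linear maps $f_1^*,f_2^*\colon H^0(C,\omega_C)\to H^0(B,\omega_B)$, and $\langle f,f\rangle=g\deg f$.

\begin{prop}\label{prop:disjoint}
Let $C$ have genus $g\geq2$, and let $f_1,\ldots,f_n\colon B\to C$ be non-constant morphisms with pairwise disjoint graphs. Then they all have the same degree. Moreover, if $a_1,\ldots,a_n$ are integers and the class of $\sum a_if_i(t)$ in $\Pic(C)$ does not depend on $t\in B$, then all $a_i=0$.
\end{prop}
\begin{proof}
Let $v$ be an area form on $C$ of total mass one. With coordinates $(x,y)$ on $C\times C$, the class of the diagonal is represented by
\[\Phi=v(x)+v(y)-\sqrt{-1}\sum_l\big(\alpha_l(x)\wedge\bar\alpha_l(y)+\alpha_l(y)\wedge\bar\alpha_l(x)\big).\]
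By the $\partial\bar\partial$-lemma, $\Phi$ is the Chern form of a metric on $\OO(\Delta)$. Hence $\Phi=\bar\partial\partial H$ for a smooth function $H$ on the complement of $\Delta$. Write $\partial=\partial_1+\partial_2$ according to the two factors. Collecting the terms containing $\de x$, we find
\[\bar\partial\partial_1H=v(x)-\sqrt{-1}\sum_l\alpha_l(x)\wedge\bar\alpha_l(y).\]
For $i\neq j$, the form $\partial_1H$ pulls back along $(f_i,f_j)$ to a smooth $(1,0)$-form on $B$. Stokes' theorem gives $\deg f_i=\langle f_i,f_j\rangle$. Exchanging $i$ and $j$ conjugates the right-hand side, so all the degrees are equal to some $d>0$.

If $\sum a_if_i(t)$ has constant class, then $\sum a_if_i^*=0$ on $H^0(C,\omega_C)$ by Abel's theorem. The squared norm of this linear map is
\[d\Big((g-1)\sum a_i^2+\big(\textstyle\sum a_i\big)^2\Big),\]
so all $a_i$ vanish.
\end{proof}

In particular, the classes $\psi_1,\ldots,\psi_n$ have the same degree on every complete curve in $\Mcal_{2,n}$. On a stratum, by contrast, Lemma \ref{lem:degrees} asks for their degrees to be inversely proportional to the numbers $m_i+k$.

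\begin{rem}
Both arguments use characteristic zero, and Proposition \ref{prop:disjoint} is false without it. The genus two curve $y^2=-(x^3-x)^2-1$ over $\mathbb F_3$ has no rational points. So the identity and the Frobenius morphism have disjoint graphs, although their degrees are $1$ and $3$.
\end{rem}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\emph{Geometry of algebraic curves, Vol.~I}. Springer, 1985.

\bibitem[Che19]{ChenTaut}
D.~Chen. Tautological ring of strata of differentials. \emph{Manuscripta Math.} 158 (2019).

\bibitem[Che23]{ChenComplete}
D.~Chen. Complete curves in the strata of differentials. 2023.

\bibitem[Che24]{ChenAffine}
D.~Chen. Nonvarying, affine and extremal geometry of strata of differentials. \emph{Math. Proc. Cambridge Philos. Soc.} 176 (2024).

\bibitem[CY26]{ChenYu}
D.~Chen and F.~Yu. An algebro-geometric perspective on the topology of moduli spaces of differentials. arXiv:2601.13127.

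\bibitem[Conf26]{Conf}
\emph{Complete subvarieties in configuration spaces}. Preprint, arXiv:2612.46231.

\bibitem[Cor93]{Cornalba}
M.~Cornalba. On the projectivity of the moduli spaces of curves. \emph{J. Reine Angew. Math.} 443 (1993).

\bibitem[Dia84]{Diaz}
S.~Diaz. A bound on the dimensions of complete subvarieties of $\Mcal_g$. \emph{Duke Math. J.} 51 (1984).

\bibitem[Gen20]{Gendron}
Q.~Gendron. Les strates ne poss\`edent pas de vari\'et\'es compl\`etes. \emph{C. R. Math. Acad. Sci. Paris} 358 (2020).

\bibitem[GDH91]{GDH}
G.~Gonz\'alez-D\'iez and W.~J. Harvey. On complete curves in moduli space I, II. \emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991).

\bibitem[Kee99]{Keel}
S.~Keel. Basepoint freeness for nef and big line bundles in positive characteristic. \emph{Ann. of Math.} 149 (1999).

\bibitem[Kod67]{Kodaira}
K.~Kodaira. A certain type of irregular algebraic surfaces. \emph{J. Analyse Math.} 19 (1967).

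\bibitem[Mul26]{Mullane}
S.~Mullane. Semipositivity and complete subvarieties of projectivised strata of holomorphic differentials. arXiv:2610.41287.

\end{thebibliography}

\end{document}
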